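\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\slice}[1]{\mathcal{U}_{#1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Edge isoperimetry for the multislice over any graph, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted graph $G$ on $n$ vertices turns the multislice into a graph, in which a step swaps the colours at the two ends of an edge of $G$. We determine the Cheeger constant of this graph up to a universal factor, for every $G$ and every multislice. On the symmetric group it has the same order as the Cheeger constant of $G$, which is an isoperimetric counterpart of Aldous' spectral gap conjecture. On a balanced multislice it has order $\min_S \partial(S)/\sqrt{|S|}$, where $\partial(S)$ is the weight of the cut defined by $S$.

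We also prove stability results. Sets of nearly minimal expansion are noise stable, and when $G$ is an expander and the multislice is balanced, they are close to juntas.
\end{abstract}

\section{Introduction}

Let $\kappa_1,\ldots,\kappa_\ell$ be positive integers with sum $n$, where $\ell \geq 2$. The \emph{multislice} $\slice{\kappa}$ is the set of colourings $u \in [\ell]^n$ which use colour $i$ exactly $\kappa_i$ times. Two colours give the slice, and $n$ colours give the symmetric group.

The basic edge-isoperimetric inequality on the multislice states that if a set $A$ has measure $\alpha$, then a uniformly random transposition moves a random point of $A$ out of $A$ with probability at least $2(1-\alpha)/(n-1)$. Filmus~\cite{Fil20} showed that the extremal sets are dictators, and used his FKN theorem to prove stability on balanced multislices. For the symmetric group, see also~\cite{EFF17}. The proof of the inequality is spectral, and relies on all transpositions being equally likely.

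Here we allow arbitrary weights on the transpositions. Let $G$ be a connected graph on $[n]$ with edge weights $w_{xy} = w_{yx} \geq 0$. The \emph{expansion} of $A \subseteq \slice{\kappa}$ along $G$, and the \emph{Cheeger constant} of the multislice over $G$, are
\[
 \Phi_G(A) = \sum_{x<y} w_{xy} \Pr_{u \sim A}[u^{(x\;y)} \notin A], \qquad
 \Ch(G,\kappa) = \min_{\emptyset \neq A \subsetneq \slice{\kappa}} \frac{\Phi_G(A)}{1-\vol(A)},
\]
where $\vol(A) = |A|/|\slice{\kappa}|$. The associated Markov chain is the exclusion process when $\ell = 2$, and the interchange process when $\ell = n$.

For $S \subseteq [n]$, let $\partial(S)$ be the total weight of the edges leaving $S$, and let
\[
 \phi(G) = \min_{1 \leq |S| \leq n/2} \frac{\partial(S)}{|S|}
\]
be the Cheeger constant of $G$ itself. We know of two earlier lower bounds on $\Ch(G,\kappa)$ which apply to all graphs:
\begin{enumerate}
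\item Spectral gap: Aldous' conjecture, proved by Caputo, Liggett and Richthammer~\cite{CLR10}, implies that $\Ch(G,\kappa) \geq \gamma(G)$, the spectral gap of the Laplacian of $G$. On graphs of bounded degree, $\gamma(G)$ can be as small as $\phi(G)^2$.
\item Flows: A multicommodity flow in $G$ lifts to the multislice~\cite{DSC93}. Together with the Leighton--Rao theorem~\cite{LR99}, this gives $\Ch(G,\kappa) = \Omega(\phi(G)/\log n)$.
\end{enumerate}
A line of work compares the Dirichlet form of the process over $G$ to that over the complete graph~\cite{AK20,HS21,Alo26}, and uses the comparison to transfer results such as the log-Sobolev inequality for the multislice~\cite{FOW22,Sal21}. The constant in such a comparison is limited by the spectral gap, so the resulting bound on $\Ch(G,\kappa)$ is no better than the first one above.

Our main theorem gives the correct order of magnitude in all cases. The answer depends on the multislice only through the density of its rarest colour. For $0 < p \leq 1/2$, define
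\[
 \psi_p(G) = \min_{1 \leq |S| \leq n/2} \frac{\partial(S)}{\min\bigl(|S|, \sqrt{|S|/p}\bigr)}.
\]

\begin{theorem} \label{thm:main}
There is a universal constant $c > 0$ such that for every connected weighted graph $G$ on $n \geq 2$ vertices and every multislice $\slice{\kappa}$ on $n$ points,
\[
 c\, \psi_p(G) \leq \Ch(G,\kappa) \leq 16\, \psi_p(G), \qquad \text{where } p = \min_i \kappa_i/n.
\]
\end{theorem}

The two ends of the range of $p$ are worth stating separately.
\begin{enumerate}
\item On the symmetric group $p = 1/n$, and so $\Ch(G,\kappa) = \Theta(\phi(G))$. Thus the interchange process and the motion of a single particle have the same Cheeger constant up to a universal factor, and dictators are optimal up to that factor.
\item If every colour has density at least $\rho$, then $\Ch(G,\kappa) = \Theta_\rho\bigl(\min_{1 \leq |S| \leq n/2} \partial(S)/\sqrt{|S|}\bigr)$. Nearly optimal sets are obtained by thresholding the number of occurrences of one colour inside $S$.
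\end{enumerate}

Unlike in Aldous' conjecture, a constant factor must be lost in the first statement. On the path with three vertices and unit weights, the best dictator has $\Phi_G(A)/(1-\vol(A)) = 3/2$, while the set of permutations in which $1$ precedes $2$ achieves $4/3$.

For an example, let $G$ be the grid $[L]^d$ with unit weights, where $d \geq 2$ is fixed, and take $\ell$ colours of equal density. Theorem~\ref{thm:main} and the edge-isoperimetric inequality in the grid~\cite{BL91} give $\Ch(G,\kappa) = \Theta(\ell^{-1/d})$, regardless of $L$. In comparison, $\gamma(G) = \Theta(1/L^2)$ and $\phi(G) = \Theta(1/L)$. On the path, the answer is $\Theta(1/\sqrt{n\ell})$.

For independent particles, results in the spirit of the first statement follow by tensorization~\cite{BH97,CT98}. The square root in the second statement is related to Talagrand's inequality on the Boolean cube~\cite{Tal93}, a version of which for the slice appears in~\cite{CCZ26}.

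\subsection{Application to stability}

The proof of Theorem~\ref{thm:main} also describes the sets whose expansion is small. Let $K_n$ denote the complete graph with unit weights, so that $\Ch(K_n,\kappa) = n$.

\begin{theorem} \label{thm:stability}
Let $G$, $\kappa$ and $p$ be as in Theorem~\ref{thm:main}, let $A \subseteq \slice{\kappa}$ have measure $\alpha \in (0,1)$, and let $K \geq 1$.
\begin{enumerate}
\item Suppose that $\Phi_G(A) \leq K \psi_p(G)$. Let $u$ be a random point of $\slice{\kappa}$, and let $u'$ be obtained by randomly permuting a random set of $m = tn \geq 1$ of its coordinates. Then
\[
 \Pr[1_A(u) \neq 1_A(u')] = O\bigl(K\alpha \sqrt{t} \log(e/t)\bigr).
\]
\item Suppose that $\Phi_G(A) \leq K \phi(G)$. For every $\epsilon \in (0,1/2]$ there is a set $B$ such that
\[
 \vol(A \triangle B) \leq \epsilon\alpha \quad \text{and} \quad \Phi_{K_n}(B) = O\bigl(n K \log(K/\epsilon)\bigr).
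\]
\end{enumerate}
\end{theorem}

The second part transfers structure theorems from the complete graph to any graph. For instance, it gives a version of Friedgut's theorem. Call a multislice \emph{$\rho$-balanced} if all colours have density at least $\rho$.

\begin{corollary} \label{cor:junta}
Let $A$ be a subset of a $\rho$-balanced multislice such that $\Phi_G(A) \leq K\phi(G)$, where $K \geq 1$. For every $\epsilon \in (0,1/2]$, the function $1_A$ agrees outside a set of measure $2\epsilon$ with a Boolean function of $\exp\bigl(O_\rho((K/\epsilon)\log(K/\epsilon))\bigr)$ coordinates.
\end{corollary}

When $G$ is a bounded-degree expander, $\phi(G)$ and $\psi_p(G)$ have the same order, so the corollary applies to all sets whose expansion is within a constant factor of the minimum. We do not know whether the logarithms in Theorem~\ref{thm:stability} are needed. We also do not identify the exact minimizers.

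\subsection{Outline of the proof}

The influences of transpositions on a function form, up to a factor of $2$, a metric on $[n]$. If this metric embedded in $L_1$, then it would be a combination of cuts, and we could compare it to the cuts of $G$ directly. Embedding a general metric costs a factor of $\log n$, which is the loss in the flow bound.

We show instead that averaging the function over the permutations of a set $W$ of coordinates leaves a metric on $W$ which does embed in $L_1$ (Section~\ref{sec:influences}). If $W$ is a random set of density $t$, then the embedding extends to all of $[n]$ at a cost of only $\log(e/t)$ (Section~\ref{sec:retraction}). We then average over more and more coordinates, until the function becomes constant (Section~\ref{sec:main}). The total cost is $\int_0^1 t^{-1/2}\log(e/t)\,dt$, which is finite.

Several ingredients are adaptations of known methods. Treating one coordinate at a time is the martingale method of Lu and Yau~\cite{LY93}. The random clustering is that of Calinescu, Karloff and Rabani~\cite{CKR05}, and its use for extending Lipschitz maps follows Lee and Naor~\cite{LN05}. Moving the noise onto a bounded test function, whose gradient is then bounded pointwise, is an idea from the work of Pisier~\cite{Pis86} and Ledoux~\cite{Led94}.

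\subsection*{Preliminaries}

The multislice carries the uniform measure. Throughout, $\|f\| = \E[|f|]$ is the $L_1$ norm, and $\langle f,h \rangle = \E[fh]$. Logarithms are natural, and the constants in $O(\cdot)$ are universal unless indicated by a subscript. We fix $G$ and $\kappa$, and write $\phi = \phi(G)$ and $\psi = \psi_p(G)$. The definition of $\psi$ shows that
\begin{equation} \label{eq:sqrt}
 \partial(S) \geq \psi \sqrt{|S|} \text{ whenever } |S| \leq n/2, \qquad \text{and so } \phi \geq \psi/\sqrt{n}.
\end{equation}

A permutation $\sigma$ of $[n]$ acts on functions by $(\sigma f)(u) = f(u \circ \sigma)$. This is a left action which preserves norms and inner products. For $I \subseteq [n]$, let $\Sym(I)$ be the group of permutations supported on $I$, and let $P_I f$ be the average of $\sigma f$ over $\sigma \in \Sym(I)$. The operator $P_I$ is an orthogonal projection and an $L_1$ contraction. We abbreviate $I \setminus \{x\}$ by $I - x$, and $I \cup \{x\}$ by $I + x$.

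The \emph{influence} of a pair of coordinates, and the \emph{total influence along $G$}, are
\[
 \Inf_{xy}[f] = \|f - (x\;y)f\|, \qquad \Inf^G[f] = \sum_{x<y} w_{xy} \Inf_{xy}[f].
\]
If $\vol(A) = \alpha$ then
\begin{equation} \label{eq:sets}
 \Inf^G[1_A] = 2\alpha\,\Phi_G(A), \qquad \|1_A - \alpha\| = 2\alpha(1-\alpha).
\end{equation}

We will need the following form of the coarea formula.

\begin{lemma} \label{lem:coarea}
Let $\Lambda$ be a seminorm on $\R^n$ which vanishes on constant vectors. If $\Lambda(1_S) \leq M\partial(S)$ whenever $|S| \leq n/2$, then $\Lambda(a) \leq M \sum_{x<y} w_{xy}|a_x - a_y|$ for all $a \in \R^n$.
\end{lemma}
\begin{proof}
Complementing $S$ changes neither $\Lambda(1_S)$ nor $\partial(S)$, so the hypothesis holds for all $S$. Write $a$ as a constant plus $\sum_j b_j 1_{S_j}$, where the $S_j$ are the upper level sets of $a$ and $b_j \geq 0$. Since the sets are nested, $\sum_j b_j \partial(S_j) = \sum_{x<y} w_{xy}|a_x-a_y|$.
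\end{proof}

\section{Influences as distances} \label{sec:influences}

This section associates with a function on the multislice a metric on the coordinates, together with a family of contractions from subsets of the coordinates into $L_1$.

\subsection{The metric}

\begin{lemma} \label{lem:metric}
For every non-constant $f\colon \slice{\kappa} \to \R$ there is a metric $\delta$ on $[n]$ such that $\Inf_{xy}[f] \leq \delta(x,y)$ for all $x \neq y$, and
\[
 \sum_{x<y} w_{xy}\,\delta(x,y) \leq 3\Inf^G[f].
\]
\end{lemma}
\begin{proof}
Since permutations act by isometries, $\|f - \sigma\tau f\| \leq \|f - \sigma f\| + \|f - \tau f\|$. For distinct $x,y,z$ we have $(x\;y) = (x\;z)(z\;y)(x\;z)$, and so
\begin{equation} \label{eq:triangle}
 \Inf_{xy}[f] \leq 2\Inf_{xz}[f] + \Inf_{zy}[f].
\end{equation}
Let $\delta_0$ be the shortest-path distance in the complete graph with edge lengths $\Inf_{xy}[f]$. Applying \eqref{eq:triangle} repeatedly along a shortest simple path gives $\delta_0(x,y) \leq \Inf_{xy}[f] \leq 2\delta_0(x,y)$. Since $G$ is connected, $\Inf^G[f] > 0$. We can therefore take $\delta(x,y) = 2\delta_0(x,y) + \eta$ for $x \neq y$, with $\eta > 0$ small enough.
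\end{proof}

\subsection{The embeddings}

For $I \subseteq [n]$ and $o,x \in I$, let $f^I_{o,x}$ be the average of $\sigma f$ over all $\sigma \in \Sym(I)$ satisfying $\sigma(x) = o$. Equivalently,
\[
 f^I_{o,x} = P_{I-o}\,(o\;x) f,
\]
where $(o\;o)$ is the identity. In words, $f^I_{o,x}(u)$ is the expected value of $f$ after the coordinates of $u$ in $I$ are shuffled, given that coordinate $x$ receives the colour $u_o$. We think of $o$ as a fixed base point, and of $x \mapsto f^I_{o,x}$ as a map from $I$ to $L_1$.

\begin{lemma} \label{lem:embedding}
Let $o,o',x,y \in I$, where $x \neq y$.
\begin{enumerate}
\item $f^I_{x,x} = P_{I-x}f$, and the average of $f^I_{o,z}$ over $z \in I$ is $P_I f$.
\item $f^I_{o',x} = (o\;o') f^I_{o,x}$.
\item $\|f^I_{o,x} - f^I_{o,y}\| \leq \Inf_{xy}[f]$.
\item If $o,x \in W \subseteq I$ then $f^I_{o,x} = P_{I-o} f^W_{o,x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
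The first part holds by definition. For the second, $\sigma \mapsto (o\;o')\sigma$ is a bijection between the permutations with $\sigma(x) = o$ and those with $\sigma(x) = o'$. For the third, $\sigma \mapsto \sigma(x\;y)$ is a bijection between the permutations with $\sigma(x) = o$ and those with $\sigma(y) = o$, so $f^I_{o,x} - f^I_{o,y}$ is an average of functions of the form $\sigma(f - (x\;y)f)$. The last part follows from $P_{I-o}P_{W-o} = P_{I-o}$.
\end{proof}

\subsection{Adding one coordinate}

Let $T_m$ be the average of $P_I$ over all sets $I$ of size $m$. Thus $T_1 f = f$ and $T_n f = \E[f]$. For $2 \leq m \leq n$, choose a random set $I$ of size $m$ and a random pair of distinct elements $x,y \in I$, and define
\[
 q_m(f,h) = \E\bigl[\langle f^I_{o,x} - f^I_{o,y},\; h^I_{o,x} - h^I_{o,y}\rangle\bigr], \qquad
 b_m(f) = \E\bigl[\|f^I_{o,x} - f^I_{o,y}\|\bigr].
\]
By Lemma~\ref{lem:embedding}(2), the quantities inside the expectations do not depend on the choice of $o \in I$.

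\begin{lemma} \label{lem:step}
For all $f,h$ and $2 \leq m \leq n$,
\[
 \langle (T_{m-1} - T_m) f, h \rangle = \frac{m-1}{2m}\, q_m(f,h), \qquad
 \E_{I,x}\bigl[\|P_{I-x}f - P_I f\|\bigr] \leq b_m(f).
\]
\end{lemma}
\begin{proof}
Fix $I$ and $o$, and write $f_x = f^I_{o,x}$ and $h_x = h^I_{o,x}$. The first two parts of Lemma~\ref{lem:embedding} give
\[
 \langle P_{I-x}f, h\rangle = \langle P_{I-x}f, P_{I-x}h \rangle = \langle f_x, h_x\rangle, \qquad
 \langle P_I f,h \rangle = \langle P_I f, P_I h\rangle = \frac{1}{m^2}\sum_{x,y \in I} \langle f_x,h_y \rangle.
\]
Therefore
\[
 \frac1m \sum_{x \in I} \langle (P_{I-x} - P_I)f, h\rangle = \frac{1}{2m^2} \sum_{x,y \in I} \langle f_x - f_y, h_x - h_y \rangle,
\]
and averaging over $I$ proves the identity. The inequality holds since $P_{I-x}f - P_If$ is the average of $f^I_{x,x} - f^I_{x,y}$ over $y \in I$.
\end{proof}

\section{Retracting onto a random set} \label{sec:retraction}

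In this section $\delta$ is an arbitrary metric on $[n]$, and
\[
 D = \sum_{x<y} w_{xy}\,\delta(x,y).
\]
We construct a map from $[n]$ to a random subset which moves points only a little, and stretches distances by a factor that depends only on the density of the subset.

\subsection{Clustering}

Fix a non-empty set $W \subseteq [n]$. For each point $x$, define
\[
 R(x) = \min_{z \in W} \delta(x,z), \qquad B(x) = \{ z : \delta(x,z) < R(x) \}, \qquad H(x) = 1 + \log(1+|B(x)|).
\]
Note that $|R(x) - R(y)| \leq \delta(x,y)$, and that $B(x)$ is disjoint from $W$.

Choose $\beta$ uniformly in $[1/8,1/4]$ and, independently, a uniformly random ordering of $[n]$. The \emph{centre} $c(x)$ is the first point $z$ in this ordering such that $\delta(x,z) \leq \beta R(x)$. It exists since $z = x$ qualifies. A \emph{cluster} is a maximal set of points with a common centre. Finally, $\pi(x)$ is the point of $W$ nearest to $c(x)$, with ties broken by a fixed rule.

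\begin{lemma} \label{lem:clustering}
The following hold for all $x,y \in [n]$.
\begin{enumerate}
\item $\delta(x,\pi(x)) \leq \frac32 R(x)$.
\item The cluster of $x$ is $\{x\}$ if $x \in W$, and is contained in $B(x)$ otherwise.
\item $\Pr[c(x) \neq c(y)] \cdot (R(x) + R(y)) \leq 36\, H(x)\,\delta(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\delta(x,c(x)) \leq R(x)/4$, and so $R(c(x)) \leq 5R(x)/4$. This proves the first part.

Write $\delta = \delta(x,y)$. If $c(x) = c(y)$ then $\delta \leq (R(x)+R(y))/4 \leq R(x)/2 + \delta/4$, and so $\delta \leq 2R(x)/3$. This proves the second part.

For the third part, if $\delta \geq R(x)/4$ then $R(x) + R(y) \leq 9\delta$, and we are done. Otherwise $\frac34 R(x) < R(y) < \frac54 R(x)$. For a point $z$, put
\[
 a_z = \frac{\delta(x,z)}{R(x)}, \qquad a'_z = \frac{\delta(y,z)}{R(y)}, \qquad s_z = \min(a_z,a'_z).
\]
Let $z_1,z_2,\ldots$ be the points with $s_z \leq 1/4$, in non-decreasing order of $s_z$. By the triangle inequality, each of them lies in $B(x)$ and satisfies $a'_z \leq 1$. Hence
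\[
 |a_z - a'_z| \leq \frac{|\delta(x,z) - \delta(y,z)|}{R(x)} + a'_z\,\frac{|R(x)-R(y)|}{R(x)} \leq \frac{2\delta}{R(x)}.
\]

Let $z_j$ be the first point in the random ordering among those with $s_z \leq \beta$. If $\max(a_{z_j},a'_{z_j}) \leq \beta$, then $c(x) = c(y) = z_j$. So if $c(x) \neq c(y)$, there is an index $j$ such that $\beta$ lies between $a_{z_j}$ and $a'_{z_j}$, and $z_j$ precedes all of $z_1,\ldots,z_{j-1}$. For a given $j$ these two events are independent, and have probabilities at most $16\delta/R(x)$ and $1/j$. Summing over $j \leq |B(x)|$ gives
\[
 \Pr[c(x) \neq c(y)] \leq \frac{16\,H(x)\,\delta}{R(x)}.
\]
The claim follows since $R(x) + R(y) \leq \frac94 R(x)$.
\end{proof}

\subsection{Random sets}

To deal with very small sets $W$, we use the following well-known bound~\cite{LR99,LLR95}.

\begin{lemma} \label{lem:average}
$\sum_{x,y} \delta(x,y) = O(n \log n \cdot D/\phi)$.
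\end{lemma}
\begin{proof}
Bourgain's theorem~\cite{Bou85} gives a map $F\colon [n] \to \ell_1$ such that
\[
 \|F(x) - F(y)\|_1 \leq \delta(x,y) \leq O(\log n)\,\|F(x)-F(y)\|_1.
\]
The seminorm $\Lambda(a) = \sum_{x,y}|a_x - a_y|$ satisfies $\Lambda(1_S) \leq 2n|S| \leq (2n/\phi)\,\partial(S)$ for $|S| \leq n/2$. Apply Lemma~\ref{lem:coarea} to each coordinate of $F$, and sum.
\end{proof}

\begin{lemma} \label{lem:retraction}
Let $1 \leq k \leq n/2$, let $W$ be a uniformly random set of size $k$, and let $\pi\colon [n] \to W$ be the random map constructed above.
\begin{enumerate}
\item $\E[\delta(\pi(x),\pi(y))] = O(\log(en/k))\,\delta(x,y)$ for all $x,y$.
\item Suppose that $\theta \in \{0,1/2\}$ and $\lambda > 0$ are such that $\partial(S) \geq \lambda|S|^{1-\theta}$ whenever $1 \leq |S| \leq n/2$. Then
\[
 \sum_x \E[\delta(x,\pi(x))] = O\Bigl( (n/k)^\theta \log(en/k)\, \frac{D}{\lambda} \Bigr).
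\]
\end{enumerate}
\end{lemma}
\begin{proof}
List the points in order of their distance from $x$. The ball $B(x)$ is an initial segment of this list which avoids $W$, and so $\E[|B(x)|] \leq (n-k)/(k+1) \leq n/k$. The function $s \mapsto (1+\log(1+s))^2$ is concave on $[0,\infty)$. Hence the Cauchy--Schwarz and Jensen inequalities give
\begin{equation} \label{eq:moments}
 \E\bigl[|B(x)|^\theta H(x)\bigr] = O\bigl((n/k)^\theta \log(en/k)\bigr), \qquad \theta \in \{0,1/2\},
\end{equation}
where $|B(x)|^0 = 1$.

If $c(x) = c(y)$ then $\pi(x) = \pi(y)$, and in any case $\delta(\pi(x),\pi(y)) \leq \delta(x,y) + \frac32(R(x)+R(y))$. The first part therefore follows from Lemma~\ref{lem:clustering}(3) and \eqref{eq:moments}.

For the second part, it suffices to bound $\sum_x \E[R(x)]$. Call a cluster \emph{small} if it has at most $n/2$ points. Every subset $S$ of a small cluster $C$ satisfies $|S| \leq |C|^\theta \partial(S)/\lambda$. Integrating this over the level sets of the function $R 1_C$, we obtain
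\[
 \sum_{x \in C} R(x) \leq \frac{|C|^\theta}{\lambda} \sum_{x<y} w_{xy}\, \bigl|R(x)1_C(x) - R(y)1_C(y)\bigr|.
\]
Sum this over all small clusters. By Lemma~\ref{lem:clustering}(2), the coefficient of $w_{xy}/\lambda$ in the sum is at most
\[
 |B(x)|^\theta\, \delta(x,y) + 1_{c(x) \neq c(y)} \bigl( |B(x)|^\theta R(x) + |B(y)|^\theta R(y) \bigr).
\]
Take the expectation first over the clustering, using Lemma~\ref{lem:clustering}(3) for both $(x,y)$ and $(y,x)$, and then over $W$, using \eqref{eq:moments}. The result is $O((n/k)^\theta\log(en/k))\,\delta(x,y)$. So the small clusters contribute at most the stated bound.

If the cluster of $x$ is not small then $|B(x)| > n/2$, and so $W$ avoids the first $\lfloor n/2 \rfloor + 1$ points in the list of $x$. Draw the elements $z_1,\ldots,z_k$ of $W$ one at a time. We have $R(x) \leq \delta(x,z_1)$, and given $z_1$, the probability that $W$ avoids these points is at most $2^{1-k}$. The contribution of all such $x$ is therefore at most
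\[
 \frac{2^{1-k}}{n} \sum_{x,z} \delta(x,z) = O\Bigl(2^{-k} n^\theta \log n \cdot \frac{D}{\lambda}\Bigr),
\]
by Lemma~\ref{lem:average} and the bound $\phi \geq \lambda n^{-\theta}$. This is also within the stated bound, since $\log n \leq (1+\log k)\log(en/k)$ and $2^{-k}k^\theta(1+\log k) = O(1)$.
\end{proof}

\section{Isoperimetric inequality} \label{sec:main}

Theorems~\ref{thm:main} and~\ref{thm:stability} both come from the following bounds on the quantities defined in Section~\ref{sec:influences}.

\begin{proposition} \label{prop:main}
Let $f,h\colon \slice{\kappa} \to \R$, where $|h| \leq 1$. Let $2 \leq m \leq n$ and $t = m/n$. Then
\[
 |q_m(f,h)| = O\Bigl( \frac{\log(e/t)}{n\sqrt{t}} \cdot \frac{\Inf^G[f]}{\psi} \Bigr), \qquad
 b_m(f) = O\Bigl( \frac{\log(e/t)}{n} \cdot \frac{\Inf^G[f]}{\phi} \Bigr).
\]
\end{proposition}

For $m \geq 3$, we generate the triple $(I,x,y)$ in stages. Put $k = \lfloor m/2 \rfloor$ and $r = \lceil m/2 \rceil$, so that
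\[
 m/3 \leq k \leq n/2, \qquad r - 1 \geq m/4.
\]
Choose a random set $W$ of size $k$, a random set $Y \subseteq [n] \setminus W$ of size $r$, and a random pair of distinct elements $x,y \in Y$. Let $I = W \cup Y$, and take $o = \min W$ as the base point. By symmetry, $(I,x,y)$ has the distribution used to define $q_m$ and $b_m$. The set $W$ will be used to embed the coordinates in $L_1$, and the set $Y$ to smooth the test function $h$.

\subsection{Smoothing the test function}

Fix $W$ and a point $u \in \slice{\kappa}$. Define a linear functional on $\R^n$, which vanishes on constant vectors, by
\[
 \Lambda_{W,u}(a) = \E_{Y,x,y}\Bigl[ (a_x - a_y)\bigl(h^I_{o,x}(u) - h^I_{o,y}(u)\bigr) \Bigr].
\]

\begin{lemma} \label{lem:smoothing}
For all $W$, $u$ and $a$,
\[
 |\Lambda_{W,u}(a)| \leq \frac{12}{n\sqrt{t}\,\psi} \sum_{x<y} w_{xy}|a_x-a_y|.
\]
\end{lemma}
\begin{proof}
Let $S$ be a set of size $s \leq n/2$. We will show that
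\begin{equation} \label{eq:two-bounds}
 |\Lambda_{W,u}(1_S)| \leq \frac{12}{n} \min\Bigl(s, \sqrt{\frac{s}{pt}}\Bigr).
\end{equation}
Since $t \leq 1$, the right-hand side is at most $12\,\partial(S)/(n\sqrt{t}\,\psi)$, and so the lemma will follow from Lemma~\ref{lem:coarea}.

Each of $x,y$ is uniform in $[n] \setminus W$, a set of size at least $n/2$. Hence
\begin{equation} \label{eq:trivial}
 \E_{Y,x,y}\bigl[|1_S(x) - 1_S(y)|\bigr] \leq \frac{4s}{n},
\end{equation}
which gives $|\Lambda_{W,u}(1_S)| \leq 8s/n$.

For the other bound in \eqref{eq:two-bounds}, fix $Y$, and let $e_z = 1_S(z) - |S \cap Y|/r$ for $z \in Y$. Then $\sum_z e_z = 0$ and $\sum_z e_z^2 \leq |S \cap Y|$, and
\[
 \E_{x,y}\Bigl[ (1_S(x) - 1_S(y))\bigl(h^I_{o,x}(u) - h^I_{o,y}(u)\bigr) \Bigr] = \frac{2}{r-1}\sum_{z \in Y} e_z\, h^I_{o,z}(u).
\]
Let $i = u_o$, and let $N \geq 1$ be the number of coordinates in $I$ at which $u$ has colour $i$. Let $v$ be obtained from $u$ by a uniformly random permutation of $I$, and let $\xi_z$ be the indicator of $v_z = i$. Then
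\[
 h^I_{o,z}(u) = \E[h(v) \mid v_z = i] = \frac{m}{N}\, \E[h(v)\,\xi_z].
\]
The vector $\xi$ indicates a uniformly random $N$-subset of $I$. Since $\sum_z e_z = 0$,
\[
 \E\Bigl[\Bigl(\sum_{z \in Y} e_z\xi_z\Bigr)^2\Bigr] = \frac{N(m-N)}{m(m-1)} \sum_{z \in Y} e_z^2 \leq \frac{N}{m}\,|S \cap Y|.
\]
As $|h| \leq 1$, it follows that $\bigl|\sum_z e_z h^I_{o,z}(u)\bigr| \leq \sqrt{m|S \cap Y|/N}$. Averaging over $Y$,
\begin{equation} \label{eq:before-N}
 |\Lambda_{W,u}(1_S)| \leq \frac{8}{\sqrt{m}} \sqrt{\E_Y\bigl[|S \cap Y|/N\bigr]}.
\end{equation}

We claim that every $z \notin W$ satisfies
\begin{equation} \label{eq:inverse}
 \E[1/N \mid z \in Y] \leq \frac{2(n-k)}{\kappa_i r}.
\end{equation}
If at least $\kappa_i/2$ coordinates of $W$ have colour $i$, then $N \geq \kappa_i/2$, and the claim follows from $r \leq n-k$. Otherwise, the number $M$ of coordinates of colour $i$ outside $W + z$ satisfies $M + 1 \geq \kappa_i/2$. Given $z \in Y$, the set $Y - z$ is a uniform sample of $r-1$ out of the $n-k-1$ coordinates outside $W+z$. If $X$ of the sampled coordinates have colour $i$ then $N \geq X+1$, because $o \in W$ has colour $i$. By Vandermonde's identity,
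\[
 \E\Bigl[\frac{1}{X+1}\Bigr]
 = \sum_{j \geq 0} \frac{\binom{M+1}{j+1}\binom{n-k-1-M}{r-1-j}}{(M+1)\binom{n-k-1}{r-1}}
 \leq \frac{\binom{n-k}{r}}{(M+1)\binom{n-k-1}{r-1}} = \frac{n-k}{(M+1)r},
\]
which proves \eqref{eq:inverse}.

Since $\Pr[z \in Y] = r/(n-k)$, summing \eqref{eq:inverse} over $z \in S \setminus W$ gives $\E[|S \cap Y|/N] \leq 2s/\kappa_i \leq 2s/(pn)$. Substituting this in \eqref{eq:before-N} yields $|\Lambda_{W,u}(1_S)| \leq (8\sqrt2/n)\sqrt{s/(pt)}$, and \eqref{eq:two-bounds} follows.
\end{proof}

\subsection{Main estimate}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $f$ is not constant. Let $\delta$ be the metric given by Lemma~\ref{lem:metric}, so that $D \leq 3\Inf^G[f]$.

When $m = 2$, both $|q_m|$ and $b_m$ are at most twice the average distance between distinct points. By Lemma~\ref{lem:average}, this is $O(D\log n/(n\phi))$. Together with \eqref{eq:sqrt}, this gives both bounds.

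Suppose now that $m \geq 3$, and generate $W,Y,x,y$ as above. Given $W$, construct $\pi$ as in Section~\ref{sec:retraction}, independently of $Y,x,y$. For every $z \in [n]$, define
\[
 Z_z = f^W_{o,\pi(z)}.
\]
These functions depend only on $W$ and $\pi$. By Lemma~\ref{lem:embedding}(3) and Lemma~\ref{lem:retraction}(1),
\begin{equation} \label{eq:lipschitz}
 \E_{W,\pi}\Bigl[ \sum_{z<z'} w_{zz'} \|Z_z - Z_{z'}\| \Bigr] = O(\log(e/t)\,D).
\end{equation}
Parts (3) and (4) of Lemma~\ref{lem:embedding} show that
\begin{equation} \label{eq:replace}
 \|f^I_{o,x} - P_{I-o}Z_x\| = \|f^I_{o,x} - f^I_{o,\pi(x)}\| \leq \delta(x,\pi(x)),
\end{equation}
and similarly for $y$. Let $\Delta = \E[\delta(x,\pi(x))]$. Since $x$ is uniform in $[n] \setminus W$, we have $\Delta \leq \frac2n \sum_z \E[\delta(z,\pi(z))]$. Apply Lemma~\ref{lem:retraction}(2) once with $(\theta,\lambda) = (1/2,\psi)$, which is allowed by \eqref{eq:sqrt}, and once with $(\theta,\lambda) = (0,\phi)$. This gives
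\begin{equation} \label{eq:Delta}
 \Delta = O\Bigl(\frac{\log(e/t)}{n\sqrt{t}}\cdot\frac{D}{\psi}\Bigr), \qquad
 \Delta = O\Bigl(\frac{\log(e/t)}{n}\cdot\frac{D}{\phi}\Bigr).
\end{equation}

We start with $q_m$. The function $h^I_{o,x} - h^I_{o,y}$ is bounded by $2$ in absolute value, and is fixed by the projection $P_{I-o}$. Hence \eqref{eq:replace} implies that
\[
 |q_m(f,h)| \leq 4\Delta + \Bigl| \E\bigl[\langle Z_x - Z_y,\; h^I_{o,x} - h^I_{o,y} \rangle\bigr] \Bigr|
 = 4\Delta + \Bigl| \E_{W,\pi,u}\bigl[ \Lambda_{W,u}\bigl((Z_z(u))_{z \in [n]}\bigr) \bigr] \Bigr|.
\]
Bound the last term using Lemma~\ref{lem:smoothing} and \eqref{eq:lipschitz}, and bound $\Delta$ using the first estimate in \eqref{eq:Delta}. This proves the claim for $q_m$.

For $b_m$, inequality \eqref{eq:replace} gives $b_m(f) \leq 2\Delta + \E[\|Z_x - Z_y\|]$. For fixed $W$, inequality \eqref{eq:trivial} and Lemma~\ref{lem:coarea} show that every $a \in \R^n$ satisfies
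\[
 \E_{Y,x,y}[|a_x - a_y|] \leq \frac{4}{n\phi}\sum_{z<z'} w_{zz'}|a_z - a_{z'}|.
\]
Apply this to $a = (Z_z(u))_z$ and average over $u$, $\pi$ and $W$. The claim now follows from \eqref{eq:lipschitz} and the second estimate in \eqref{eq:Delta}.
\end{proof}

\subsection{Completing the proof}

\begin{theorem} \label{thm:noise}
For every $f\colon \slice{\kappa} \to \R$ and $1 \leq m \leq n$, with $t = m/n$,
\[
 \|f - T_m f\| = O\Bigl( \sqrt{t}\log(e/t)\, \frac{\Inf^G[f]}{\psi} \Bigr).
\]
In particular, $\|f - \E[f]\| = O(\Inf^G[f]/\psi)$.
\end{theorem}
\begin{proof}
Let $h$ be the sign of $f - T_m f$. By Lemma~\ref{lem:step},
\[
 \|f - T_mf\| = \sum_{j=2}^m \langle (T_{j-1} - T_j)f, h\rangle \leq \sum_{j=2}^m |q_j(f,h)|.
\]
Apply Proposition~\ref{prop:main} to each term. Since $s^{-1/2}\log(e/s)$ is decreasing on $(0,1]$,
\[
 \frac1n \sum_{j=2}^m \frac{\log(en/j)}{\sqrt{j/n}} \leq \int_0^t \frac{\log(e/s)}{\sqrt{s}}\,ds = 2\sqrt{t}\,\bigl(\log(e/t) + 2\bigr). \qedhere
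\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, apply Theorem~\ref{thm:noise} with $m = n$ to $f = 1_A$, and use \eqref{eq:sets}.

For the upper bound, let $S$ attain the minimum in the definition of $\psi$, and let $s = |S|$. Let $i$ be a colour of density $p$, and let $X(u)$ be the number of coordinates in $S$ at which $u$ has colour $i$. A transposition changes $X$ only if it crosses the cut and exactly one of its two coordinates has colour $i$, and then it changes $X$ by $1$. Hence $\Inf^G[X] \leq 2p\,\partial(S)$.

The variable $X$ is hypergeometric, with variance
\[
 V = sp(1-p)\frac{n-s}{n-1} \geq \frac{sp}{4}.
\]
A hypergeometric variable is distributed like a sum of independent Bernoulli variables~\cite{VM82}, so its fourth central moment is at most $3V^2 + V$. H\"older's inequality now gives
\[
 \|X - \E[X]\| \geq \frac{V^{3/2}}{\sqrt{3V^2+V}} \geq \frac12\min(V,\sqrt{V}) \geq \frac{p}{8}\min\bigl(s,\sqrt{s/p}\bigr).
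\]
Thus $\Inf^G[X] \leq 16\psi\,\|X - \E[X]\|$.

Let $A_j = \{X \geq j\}$. We have $\Inf^G[X] = \sum_{j \geq 1} \Inf^G[1_{A_j}]$ and $\|X - \E[X]\| \leq \sum_{j \geq 1} \|1_{A_j} - \vol(A_j)\|$. So some $A_j$, which is neither empty nor the entire multislice, satisfies $\Inf^G[1_{A_j}] \leq 16\psi\,\|1_{A_j} - \vol(A_j)\|$. By \eqref{eq:sets}, this says that $\Phi_G(A_j) \leq 16\psi\,(1-\vol(A_j))$.
\end{proof}

\section{Stability} \label{sec:stability}

It remains to prove Theorem~\ref{thm:stability} and Corollary~\ref{cor:junta}. Throughout, $f = 1_A$.

\subsection{Approximating the set}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Since $f$ is Boolean, $\Pr[f(u) \neq f(u')] = \|f - T_mf\|$. The first part is therefore a consequence of Theorem~\ref{thm:noise} and \eqref{eq:sets}.

For the second part, \eqref{eq:sets} gives $\Inf^G[f]/\phi \leq 2K\alpha$. Let $\tau = c_0(\epsilon/K)^2$, where $c_0 \leq 1$ is a small constant, and let $m = \max(1,\lfloor \tau n \rfloor)$. Note that $m \leq n-1$ and $n/m \leq 2/\tau$. Choose a random set $J$ of size $m$, and let $F = P_J f$.

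We first bound the distance from $F$ to $f$. If $m = 1$ then $F = f$. Otherwise, build $J$ by adding random elements one at a time. Lemma~\ref{lem:step} and Proposition~\ref{prop:main} give
\[
 \E_J\bigl[\|f - F\|\bigr] \leq \sum_{j=2}^m b_j(f) = O\bigl(K\alpha\,\tau\log(e/\tau)\bigr) = O(K\alpha\sqrt{\tau}),
\]
which is at most $\epsilon\alpha/3$ if $c_0$ is small enough.

Next we bound the influences of $F$. Let $d_x = \|F - P_{J+x}f\|$, which vanishes for $x \in J$. If $z \in J$ and $x \neq z$, then $P_{J+x}f$ is invariant under $(x\;z)$, and so $\Inf_{xz}[F] \leq 2d_x$. Together with \eqref{eq:triangle}, this shows that $\Inf_{xy}[F] \leq 4(d_x + d_y)$ for all $x \neq y$. Using Lemma~\ref{lem:step} and Proposition~\ref{prop:main} again,
\[
 \E_J\bigl[\Inf^{K_n}[F]\bigr] \leq 4n \E_J\Bigl[\sum_x d_x\Bigr] \leq 4n^2\, b_{m+1}(f) = O\bigl(nK\alpha\log(K/\epsilon)\bigr).
\]

Finally we round $F$, which takes values in $[0,1]$. Choose $s \in [0,1)$ uniformly at random, and let $B = \{F > s\}$. Then
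\[
 \E_s[\vol(A \triangle B)] = \|f - F\|, \qquad \E_s\bigl[\Inf^{K_n}[1_B]\bigr] = \Inf^{K_n}[F].
\]
By Markov's inequality, for some choice of $J$ and $s$ we have both $\vol(A \triangle B) \leq \epsilon\alpha$ and $\Inf^{K_n}[1_B] = O(nK\alpha\log(K/\epsilon))$. Since $\vol(B) \geq \alpha/2$, the bound on $\Phi_{K_n}(B)$ follows from \eqref{eq:sets}.
\end{proof}

\subsection{Juntas}

We use the junta theorem for the multislice, due to Filmus, O'Donnell and Wu~\cite{FOW22}. A $\rho$-balanced multislice has at most $1/\rho$ colours, so their result implies the following.

\begin{theorem} \label{thm:friedgut}
Let $g$ be a Boolean function on a $\rho$-balanced multislice such that $\Inf^{K_n}[g] \leq Mn$, where $M \geq 1$. For every $\epsilon \in (0,1/2]$ there is a Boolean function $g'$ of $\exp(O_\rho(M/\epsilon))$ coordinates such that $\Pr[g \neq g'] \leq \epsilon$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:junta}]
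Let $B$ be the set given by Theorem~\ref{thm:stability}(2). By \eqref{eq:sets}, Theorem~\ref{thm:friedgut} applies to $g = 1_B$ with $M = O(K\log(K/\epsilon))$. The resulting function $g'$ satisfies $\Pr[1_A \neq g'] \leq \epsilon\alpha + \epsilon \leq 2\epsilon$.
\end{proof}

\end{document}
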